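\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\TT}{\mathbf T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sub}{\mathcal S(G)}
\newcommand{\G}{\varGamma}
\newcommand{\nn}{\underline{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Br}{Br}
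\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Dimension Functions of Homotopy Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. We give necessary and sufficient conditions for a
function on the subgroups of $G$ to be the dimension function of a homotopy
representation, geometric or algebraic. No joins are taken and no dimensions
are excluded. As an application, we determine the groups which have a finite
homotopy representation with rank one isotropy of prime power order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and write $\Sub$ for its set of subgroups. Following
tom Dieck and Petrie \cite{tDP}, a \emph{homotopy representation} of $G$ is a
$G$-CW-complex $X$ in which every fixed set $X^H$ has a finite dimension
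$\nn(H)$ and is homotopy equivalent to $S^{\nn(H)}$. Here $S^{-1}$ is the empty
set. The unit spheres of real representations are examples, but there are many
others. The aim of this paper is to decide exactly which \emph{dimension
functions} $\nn\colon\Sub\to\bZ$ occur.

Hambleton and Yal\c c\i n \cite{HY1} approach such questions through chain
complexes over the orbit category $\G$ of $G$. Their main theorem concerns a
finite free complex $\CC$, with coefficients in a principal ideal domain, such
that each $\CC(H)$ has the homology of an $\nn(H)$-sphere. It says that $\CC$ is
equivalent to a \emph{tight} complex, one with $\dim\CC(H)=\nn(H)$ for all $H$,
exactly when $\CC$ is an \emph{algebraic homotopy representation} (see
Definition~\ref{def:ahr}). Over $\bZ$, such a complex is realized geometrically
if $\nn\geq3$ on its support \cite[Theorem~A, Corollary~B]{HY1}. Both statements
assume that the complex is already given. We replace this assumption by the
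following conditions on the function $\nn$ alone.

\begin{enumerate}
\item[(D1)] If $H\leq K$, then $\nn(H)\geq\nn(K)$.
\item[(D2)] Among the subgroups $K\geq H$ with $\nn(K)=\nn(H)$ there is one,
denoted $\wh H$, which contains all the others. (It is normalized by $N_G(H)$.)
\item[(D3)] If $H\lhd L$ has prime index, then $\nn(\wh HL)=\nn(L)$.
\item[(D4)] The \emph{Borel-Smith conditions} hold for each $H\lhd L$. If
$L/H\cong\bZ/p\times\bZ/p$, and $L_i/H$ are its subgroups of order $p$, then we
have \emph{Borel's formula}
$$\nn(H)-\nn(L)=\sum\nolimits_{i=0}^p\bigl(\nn(L_i)-\nn(L)\bigr).$$
If $L/H$ has odd prime order, then $\nn(H)-\nn(L)$ is even. If $L/H$ is $\bZ/4$
or $Q_8$, and $K/H$ is its subgroup of order two, then $\nn(H)-\nn(K)$ is
divisible by $2$ or $4$, respectively.
\item[(D5)] Let $H\lhd K$, where $K/H$ is a non-trivial elementary abelian
$p$-group and $p$ is odd. Let $g\in N_G(H)\cap N_G(K)$ have order prime to $p$
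and act irreducibly on $K/H$. Then $g^{(\nn(H)-\nn(K))/2}$ acts on $K/H$ as
multiplication by $(-1)^{\nn(H\la g\ra)-\nn(K\la g\ra)}$.
\end{enumerate}

\begin{thma}
Let $G$ be a finite group, and let $\nn\colon\Sub\to\{-1,0,1,\dots\}$ be a
conjugation-invariant function. The following are equivalent.
\begin{enumerate}
\item[(a)] The function $\nn$ satisfies \textup{(D1)--(D5)}.
\item[(b)] Some algebraic homotopy representation over $\bZ$ is a homology
$\nn$-sphere.
\item[(c)] Some tight finite projective complex over $\bZ\G$ is a homology
$\nn$-sphere.
\item[(d)] Some homotopy representation of $G$ has dimension function $\nn$.
\end{enumerate}
\end{thma}

The equivalence of (b) and (c) holds one complex at a time:
Theorem~\ref{thm:tight} extends the tightness criterion of \cite{HY1} to
projective complexes over any commutative ring.

The \emph{stable} problem, about formal differences of dimension functions, was
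solved up to finite index by tom Dieck and Petrie \cite{tDP}, and completely by
Bauer \cite{Ba1} (see also \cite{Kr}). Conditions (D4) and (D5) belong to that
theory, and (D5) is a relation of the Artin type studied in \cite{Ba2}. The
stable theory does not say which differences come from actual complexes. For
$p$-groups, Dotzel and Hamrick \cite{DH} showed that only the linear functions
do. For general $G$, conditions (D1) and (D2) are known to be necessary
\cite{La}, \cite[II.10]{tD}, \cite{HY1}. Condition (D3) is a further unstable
constraint, which does not follow from the other four (Example~\ref{ex:S3}). The
closest unstable existence theorem that we know is in \cite[\S5]{HY2}. It gives
homotopy representations with prime power isotropy, after an unspecified number
of joins. For complexes whose fixed sets need not be spheres see
\cite{HY3,RY}, and for a recent survey see \cite{HY4}.

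The complex in (d) is finite-dimensional but need not be finite. The exact
problem for finite complexes involves Swan's finiteness obstruction \cite{Sw2},
already for free actions, and we do not compute it. Up to a factor depending
only on $G$ there is a simple answer. Let $e$ be the least common multiple of
the exponents of the finite groups $\wt K_0(\bZ[N_G(H)/H])$, for $H\leq G$.

\begin{thmb}
Let $f\colon\Sub\to\{0,1,2,\dots\}$ be conjugation-invariant. If $f$ satisfies
\textup{(D1)--(D3)} and Borel's formula, then $mf-1$ is the dimension function
of a finite homotopy representation for every positive multiple $m$ of $4|G|e$.
Otherwise, $mf-1$ is not the dimension function of a homotopy representation
for any $m\geq1$.
\end{thmb}

The motivation for \cite{HY1} was the construction of actions with small
isotropy. The \emph{$p$-rank} of a group is the largest $r$ for which it
contains $(\bZ/p)^r$, and its \emph{rank} is the maximum over all primes $p$.

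\begin{question}
Which finite groups have a non-empty finite homotopy representation whose
isotropy groups have prime power order and rank at most one?
\end{question}

Sufficient conditions, and the answer for simple groups, are given in
\cite{HY2}. The general case is recorded as open in \cite[\S1]{HY3}, where the
version in which only $X$ itself must be a homotopy sphere is settled.

To state our answer, let $C\leq G$ have prime order $p$. For $p$ odd put
$\Delta(C)=C$. For $p=2$, let $\Delta(C)$ be generated by $C$ and the products
$st$, where $s,t\in N_G(C)\smallsetminus C$ are involutions which generate a
$2$-group. We call $C$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $N_G(C)$ has $q$-rank at most one for every prime $q\neq p$,
\item[(A2)] $\Delta(C)$ is a $p$-group of rank one, and
\item[(A3)] $C$ is not the centre of a non-abelian subgroup of order $p^3$ and
exponent $p$.
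\end{enumerate}

\begin{thmc}
A finite group $G$ has a non-empty finite homotopy representation, whose
isotropy groups have prime power order and rank at most one, if and only if
$\rk G\leq2$ and, for every prime $p$, every subgroup $\bZ/p\times\bZ/p$ of $G$
contains either two admissible subgroups of order $p$, or an admissible subgroup
which is normal in $G$.
\end{thmc}

If the isotropy need not have prime power order, we have the numerical criterion
of Corollary~B, but a group-theoretic answer only for simple groups. Exactly one
new simple group appears, the Mathieu group $M_{11}$
(Corollary~\ref{cor:simple}).

We construct our complexes one orbit type at a time, as in \cite{tDP,HY1}. The
obstruction at each step lies in a stable module category, a point of view
developed for invertible spectra by Krause \cite{Kr}. We show that (D1)--(D5)
make this obstruction vanish \emph{whatever choices were made at earlier steps},
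and that the new cells can be kept within the prescribed dimension.

The paper is arranged as follows. Section~\ref{sec:ahr} fixes the setting and
proves the tightness criterion. Section~\ref{sec:perm} collects facts about
permutation modules and shows that (D1)--(D5) are necessary. The algebraic
existence theorem is in Section~\ref{sec:exist}. In Section~\ref{sec:geom} we
complete the proofs of Theorem~A and Corollary~B, and in Section~\ref{sec:rank}
we prove Theorem~C.

\section{Algebraic homotopy representations}\label{sec:ahr}

In this section $R$ is any non-zero commutative ring. Let $\G$ be the category
of all orbits $G/H$ and $G$-maps, and put $W_H=N_G(H)/H$. Nothing is lost by
allowing all subgroups, since a projective complex for a smaller family remains
projective when extended by zero. An $R\G$-module is a contravariant functor
from $\G$ to $R$-modules. Its value at $G/H$ is an $RW_H$-module, and evaluation
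at $G/H$ has a left adjoint $E_H$. If $P$ is a projective $RW_H$-module, then
$E_HP$ is a projective module, said to have \emph{type} $H$. Its value at $H$ is
$P$, and it vanishes at subgroups not subconjugate to $H$. Every projective
$R\G$-module is a direct sum of such modules \cite[I.11.18]{tD}. The \emph{free}
modules are the functors $R[X^?]\colon H\mapsto R[X^H]$, for $G$-sets $X$.

For a projective $R\G$-module $P$ we regard each $P(H)$ as a submodule of
$P(1)$. When $P=R[X^?]$, these submodules and their sums and intersections are
spanned by subsets of $X$. Properties which pass to direct summands can
therefore be checked on $X$, and we do this without further comment. For
example, $P(K)\cap P(L)=P(\la K,L\ra)$, intersections distribute over sums, the
inclusions between sums split over $R$, and $P(H)/\sum_{K>H}P(K)$ is projective
over $RW_H$.

This gives a \emph{Mayer-Vietoris principle}. Let $\CC$ be a projective complex,
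and let $\cK$ be a non-empty set of subgroups closed under
$(K,L)\mapsto\la K,L\ra$. If $B$ is a subcomplex of every $\CC(K)$, $K\in\cK$,
and each $B\to\CC(K)$ is a quasi-isomorphism, then so is
$B\to\sum_{K\in\cK}\CC(K)$. Indeed, this follows for any $r$ members $K_i$ of
$\cK$ by induction on $r$, because
$\CC(K_r)\cap\sum_{i<r}\CC(K_i)=\sum_{i<r}\CC(\la K_i,K_r\ra)$.

Our complexes $\CC$ are non-negative and augmented over the constant module
$\underline R$. We write $\wt\CC$ for the augmented complex, with $\underline R$
in degree $-1$. A complex is \emph{finite} if it is bounded and finitely
generated in each degree. It is a \emph{homology $\nn$-sphere} if each
$\wt\CC(H)$ has homology $R$ in degree $\nn(H)$ and zero in other degrees, with
$\CC(H)=0$ when $\nn(H)=-1$.

\begin{definition}[{\cite[Definition 2.8]{HY1}}]\label{def:ahr}
A finite projective homology $\nn$-sphere $\CC$ is an \emph{algebraic homotopy
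representation} if (i) $\nn$ satisfies (D1), (ii) $\CC(K)\to\CC(H)$ is a
quasi-isomorphism whenever $H\leq K$ and $\nn(H)=\nn(K)$, and (iii) $\nn$
satisfies (D2).
\end{definition}

\begin{lemma}\label{lem:top}
Let $\CC$ be a projective complex and let $H\leq K$. Suppose that $\wt\CC(H)$
and $\wt\CC(K)$ both have dimension $n$ and the reduced homology of $S^n$. Then
they have the same $n$-cycles, so $\CC(K)\to\CC(H)$ is a quasi-isomorphism.
Moreover, every tight projective homology sphere satisfies
\textup{(i)--(iii)}.
\end{lemma}

\begin{proof}
Both complexes consist of projective $R$-modules and are exact below degree $n$.
Their modules of $n$-cycles $Z_K\subseteq Z_H$ are therefore direct summands of
$\wt\CC_n(H)$. Both are isomorphic to $R$, so they are equal. For a tight
homology sphere this gives (ii), and (i) is clear. If $H\leq K,L$ all have
$\nn$-value $n$, then $0\neq Z_H=Z_K=Z_L\subseteq\wt\CC_n(\la K,L\ra)$. Hence
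$\nn(\la K,L\ra)=n$, which proves (iii).
\end{proof}

Now assume that $\nn$ satisfies (D1) and (D2). Let $\cU$ be a set of subgroups
closed under conjugation and passage to larger subgroups. A \emph{$\cU$-model}
is a finite projective complex $\DD$ such that
\begin{itemize}
\item only summands of types $K\in\cU$ occur, and only in degrees at most
$\nn(K)$;
\item $\wt\DD(K)$ has the reduced homology of $S^{\nn(K)}$, for each $K\in\cU$.
\end{itemize}
By (D1) we have $\dim\DD(K)=\nn(K)$ for $K\in\cU$. The zero complex is a model
for $\{K:\nn(K)=-1\}$, and an $\Sub$-model is a tight homology $\nn$-sphere.

In an \emph{inductive step}, $\DD$ is a $\cU$-model, $H$ is maximal among the
subgroups outside $\cU$, and $\cU'$ is obtained by adding the conjugates of $H$
to $\cU$. We then write $W=W_H$ and $n=\nn(H)$, and we may assume $n\geq0$. Note
that $\DD(H)=\sum_{K>H}\DD(K)$.

A complex has \emph{amplitude in $[a,b]$} if, over $R$, it is quasi-isomorphic
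to a complex of projective modules concentrated in these degrees. A complex of
$RW$-modules is \emph{perfect} if it is quasi-isomorphic to a bounded complex of
finitely generated projective $RW$-modules.

\begin{lemma}\label{lem:amp}
In an inductive step, if $\wh H=H$ then $\dim\DD(H)<n$. If $\wh H>H$, then
$\DD(H)/\DD(\wh H)$ has amplitude in $[0,n-1]$.
\end{lemma}

\begin{proof}
If $K>H$ and $K\not\leq\wh H$, then $\dim\DD(K)<n$. This proves the first
statement. In the second case put $B=\sum_{H<K\leq\wh H}\DD(K)$. Then $\DD(H)/B$
is a complex of projective $R$-modules of dimension less than $n$. The inclusion
$\DD(\wh H)\to B$ is a quasi-isomorphism, by Lemma~\ref{lem:top} and the
Mayer-Vietoris principle.
\end{proof}

\begin{lemma}\label{lem:attach}
A perfect complex of $RW$-modules with amplitude in $[a,b]$ is quasi-isomorphic
to a complex of finitely generated projective $RW$-modules in degrees $[a,b]$.

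In an inductive step, let $u\colon\wt\DD(H)\to B$ be a map in the derived
category of $RW$, where $B$ has the reduced homology of $S^n$. If the cone of
$u$ is perfect, with amplitude in $[0,n]$, then $\DD$ is contained in a
$\cU'$-model $\DD'$.
\end{lemma}

\begin{proof}
Let $P$ be a bounded complex of finitely generated projectives, with amplitude
in $[a,b]$. If its lowest degree is less than $a$, the differential into that
degree is onto, and we split off a contractible summand. The same argument
applied to $\Hom_R(P,R)$, again a complex of projective $RW$-modules, removes
the degrees above $b$.

For the second statement, represent the cone by such a complex $P$ in degrees
$[0,n]$. The connecting map is represented by a chain map $P[-1]\to\wt\DD(H)$.
Let $\wt\DD'$ be the cone of its adjoint $E_HP[-1]\to\wt\DD$. Then
$\wt\DD'(H)\simeq B$, and the values on $\cU$ are unchanged.
\end{proof}

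\begin{theorem}\label{thm:tight}
Let $R$ be any non-zero commutative ring. A finite projective homology
$\nn$-sphere $\CC$ over $R\G$ is chain homotopy equivalent to a tight finite
projective complex if and only if it is an algebraic homotopy representation.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:top} gives necessity. For the converse we construct $\cU$-models
$\DD$ with augmented maps $\phi\colon\wt\DD\to\wt\CC$ which are
quasi-isomorphisms on $\cU$, starting from $\DD=0$. In an inductive step, let
$\TT$ be the cone of $\phi$. The complex $\sum_{K>H}\TT(K)$ is acyclic by the
Mayer-Vietoris principle, so $\TT(H)$ is perfect over $RW$. If $\wh H=H$, then
$\TT(H)$ has amplitude in $[0,n]$ by Lemma~\ref{lem:amp}. If $\wh H>H$, then
$\wt\DD(\wh H)\to\wt\CC(H)$ is a quasi-isomorphism by (ii). Hence
$\TT(H)\simeq(\DD(H)/\DD(\wh H))[1]$, and the same conclusion holds.

Choose a quasi-isomorphism $P\to\TT(H)$ with $P$ as in Lemma~\ref{lem:attach}.
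The two components of its adjoint $E_HP\to\TT$ are an attaching map for $\DD'$
and an extension of $\phi$ to $\wt\DD'$. This extension is a quasi-isomorphism
on $\cU'$. At the end $\phi$ is a quasi-isomorphism of bounded projective
complexes, hence a chain homotopy equivalence.
\end{proof}

\section{Complexes of permutation modules}\label{sec:perm}

From now on $R=\bZ$. For a prime $p$ we put $k=\mathbb F_p$, and a bar denotes
reduction modulo $p$. The \emph{stable category} of a finite group $W$ is the
quotient of the bounded derived category of finitely generated $kW$-modules by
the perfect complexes. Its morphisms are given by Tate cohomology, and two
modules are stably isomorphic exactly when they agree up to projective summands
\cite{Ri}.

For a $p$-subgroup $Q$, the Brauer quotient $\Br_Q$ is an additive functor with
$\Br_Qk[X]=k[X^Q]$. On permutation modules it commutes with tensor products and
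duals (see \cite{Bro}). If $P$ is a finitely generated projective $\bZ\G$-module
and $K/H$ is a $p$-subgroup of $W_H$, then $\ov{P(H)}$ is a permutation
$k[K/H]$-module with Brauer quotient $\ov{P(K)}$.

The first lemma is a variant of results of Bouc \cite{Bo}, which are also basic
to Miller's work on endotrivial complexes \cite{Mi}.

\begin{lemma}\label{lem:brauer}
Let $S$ be a non-trivial $p$-group, and let $A$ be a bounded complex of finitely
generated permutation $kS$-modules.
\begin{enumerate}
\item[(a)] If $\Br_QA$ is acyclic for all $Q\neq1$, then $A$ is perfect.
\item[(b)] Let $m$ be a conjugation-invariant function on the subgroups of $S$
satisfying \textup{(D4)}. If the homology of $\Br_QA$ is $k[m(Q)]$ for all
$Q\neq1$, then $A$ is stably isomorphic to $k[m(1)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
After removing contractible summands, no component $k[S/Q]\to k[S/Q]$ of the
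differential is an isomorphism. Suppose that $i$ is the highest degree
containing a non-free summand $k[S/Q]$. We claim that $H_i(\Br_QA)\neq0$.
Otherwise the differential is injective on $\Br_Qk[S/Q]=kU$, where $U=N_S(Q)/Q$.
The norm element of $U$ annihilates $\Br_Qk[S/Q']$ unless $Q'$ is conjugate to
$Q$, since all points of $(S/Q')^Q$ then have non-trivial stabilizers in $U$. So
some component $k[S/Q]\to k[S/Q]$ is non-zero on the socle of $kU$, hence
bijective on $kU$. It is not nilpotent, so it is an isomorphism. This
contradiction proves the claim, and (a) follows.

Suppose that $m=0$ in (b). By the claim and its dual, $A_i$ is free for
$i\neq0$. Thus $A$ is stably isomorphic to $A_0$, and $\dim\Br_QA_0=1$ for all
$Q\neq1$. It follows that $A_0$ is the sum of $k$ and a free module.

In general, a function on a $p$-group satisfying (D4) has the form
$m(Q)=\dim U^Q-\dim V^Q$, for real representations $U$ and $V$
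\cite[III.5.4]{tD}. Put $B=\wt C_*(S^V;k)\otimes\wt C_*(S^U;k)^*$, where $S^V$
is the one-point compactification. The case $m=0$ applies to $A\otimes B$, which
is quasi-isomorphic to $A[-m(1)]$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $H$, $K$, $g$ and $p$ be as in \textup{(D5)}, and let $\DD$ be a finite
projective complex. Suppose that, in the stable category of $K\la g\ra/H$, the
reductions of $\wt\DD(K)$ and $\wt\DD(H)$ are isomorphic to $k_\beta[a]$ and
$k_\alpha[b]$, where $\alpha,\beta$ are characters with values in $k^\times$ and
$a\leq b$. Then $b-a$ is even, and $g^{(b-a)/2}$ acts on $K/H$ as the scalar
$\alpha(g)/\beta(g)$ or its inverse.
\end{lemma}

\begin{proof}
Put $E=K/H$. The inclusion $\wt\DD(K)\to\wt\DD(H)$ defines a class
$\xi\in\wh H^{b-a}(E;k)=H^{b-a}(E;k)$, on which $g$ acts by
$(\alpha(g)/\beta(g))^{\pm1}$. Over $E$, its cone is a bounded complex of sums
of modules $k[E/B]$ with $B<E$. Let $z$ be the product of the Bocksteins of all
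non-zero elements of $H^1(E;k)$. It restricts to zero on each $B<E$, so some
power $z^N$ acts as zero on the cone. Hence $z^N=\xi\xi'$ in Tate cohomology,
and for large $N$ the class $\xi'$ has positive degree. The quotient of
$H^*(E;k)$ by its nilradical is the polynomial ring on $E^*$, placed in degree
two. The image of $\xi$ there divides $z^N$, so it is a non-zero multiple of a
product of $d=(b-a)/2$ linear forms.

By irreducibility, the operator $\gamma$ induced by $g$ on $E^*$ generates a
field over which $E^*$ is one-dimensional. So all orbits of $\gamma$ on the
lines of $E^*$ have the same length $l$, and $\gamma^l\in k$. The product
$x\cdot\gamma x\cdots\gamma^{l-1}x$ is an eigenvector with eigenvalue
$\gamma^l$. By unique factorization, the image of $\xi$ is a multiple of a
product of $d/l$ such products. Its eigenvalue is therefore the scalar
$\gamma^d$.
\end{proof}

For $g\in N_G(H)$, or for its image in $W_H$, put
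$$w_H(g)=(-1)^{\nn(H)-\nn(H\la g\ra)}.$$
If (D4) holds, then the sign in (D5) equals $w_H(g)w_K(g)$.

\begin{lemma}\label{lem:lef}
If $\DD$ is a finite projective complex and $g\in N_G(H)$, then the Lefschetz
number of $g$ on $\wt\DD(H)$ is the Euler characteristic of $\wt\DD(H\la g\ra)$.
In particular, if $\DD$ is a $\cU$-model and $H\in\cU$, then $W_H$ acts on the
homology of $\wt\DD(H)$ through $w_H$.
\end{lemma}

\begin{proof}
This is clear for free complexes. By Swan's theorem \cite{Sw1}, a finitely
generated projective $\bZ W_K$-module is rationally free, so the chain modules
of $\DD$ are rationally free as well.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\CC$ is a tight finite projective homology $\nn$-sphere over $\bZ\G$, then
$\nn$ satisfies \textup{(D1)--(D5)}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:top} gives (D1) and (D2). By \cite[Theorem~C]{HY1}, the dimension
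function of a finite projective mod $p$ homology sphere satisfies the
Borel-Smith conditions at $p$, and this gives (D4). Condition (D5) follows from
Lemmas~\ref{lem:euler} and~\ref{lem:lef}, with $\alpha=w_H$ and $\beta=w_K$.

For (D3), let $L/H$ have order $p$. The complex $A=\CC(H)/\CC(\wh H)$ is acyclic
by Lemma~\ref{lem:top}. It contains $A'=\CC(L)/\CC(\wh HL)$, and $A/A'$ is a
complex of projective $\bZ[L/H]$-modules. So $\ov{A'}$ is perfect over $k[L/H]$.
As $L/H$ acts trivially on it, it must be acyclic. Hence $\nn(\wh HL)=\nn(L)$.
\end{proof}

\begin{example}\label{ex:S3}
For $G=S_3$, let $f=\nn+1$ have the values $8,4,8,0$ on $1,\bZ/2,\bZ/3,G$. All
the conditions hold except (D3), which fails for $H=1$ and $L=\bZ/2$. Thus no
positive multiple of $f$ is realized. However, $f(H)+|G:H|$ is strictly monotone
and so is realized, by Theorem~A. Hence $f$ is a difference of dimension
functions which satisfies (D1) and (D2).
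\end{example}

\section{The construction of tight complexes}\label{sec:exist}

The following result proves that (a) implies (c) in Theorem~A.

\begin{theorem}\label{thm:extend}
Suppose that $\nn$ satisfies \textup{(D1)--(D5)}. Then every $\cU$-model over
$\bZ$ can be enlarged to a tight finite projective homology $\nn$-sphere, by
adding summands whose types lie outside $\cU$.
\end{theorem}

It is enough to carry out one inductive step, by finding a map $u$ as in
Lemma~\ref{lem:attach}. We begin with two preparations. A \emph{lattice} is a
$\bZ W$-module which is finitely generated and free over $\bZ$.

\begin{lemma}\label{lem:solv}
Assume \textup{(D1)--(D3)}. If $H\lhd L$ and $L/H$ is solvable, then
$\nn(\wh HL)=\nn(L)$.
\end{lemma}

\begin{proof}
If $L\neq H$, choose $H\leq K\lhd L$ with $K$ of prime index. By induction
$\wh H\leq\wh K$, so $\nn(L)\geq\nn(\wh HL)\geq\nn(\wh KL)=\nn(L)$.
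\end{proof}

Let $A$ be a bounded complex of lattices of dimension less than $n$. Choose a
resolution $F\to A$ by a bounded below complex of finitely generated free
modules, and let $\Lambda$ be the cokernel of $F_{n+1}\to F_n$. Then $\Lambda$
embeds in $F_{n-1}$, so it is a lattice, and
\begin{equation}\label{eq:trunc}
A\simeq(\Lambda\to F_{n-1}\to F_{n-2}\to\cdots).
\end{equation}
A lattice is projective if, for each prime $p$ dividing $|W|$, its reduction is
free over a Sylow $p$-subgroup \cite[VI.8]{Br}. It follows that \emph{$A$ is
perfect if, for each such $p$, the complex $\ov A$ is perfect over a Sylow
$p$-subgroup of $W$}.

\subsection{The case $\wh H>H$}

Put $A=\DD(H)/\DD(\wh H)$. If $K/H$ is a non-trivial $p$-subgroup of $W$, then
$\Br_{K/H}\ov A$ is the reduction of $\DD(K)/\DD(\wh HK)$. This complex is
acyclic by Lemmas~\ref{lem:solv} and~\ref{lem:top}. Hence $A$ is perfect, by
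Lemma~\ref{lem:brauer}(a) and the criterion just stated. By
Lemmas~\ref{lem:amp} and~\ref{lem:attach}, it is equivalent to a projective
complex in degrees $[0,n-1]$.

The connecting map $A\to\wt\DD(\wh H)[1]$ is therefore zero, since its target
has homology only in degree $n+1$. So the inclusion $\wt\DD(\wh H)\to\wt\DD(H)$
has a retraction $u$ in the derived category. The cone of $u$ is $A[1]$, and
Lemma~\ref{lem:attach} applies.

\subsection{The case $\wh H=H$}

Now $A=\wt\DD(H)$ lies in degrees $[-1,n-1]$. Choose $\Lambda$ as in
\eqref{eq:trunc}, and write $w=w_H$. By Lemma~\ref{lem:lef},
\begin{equation}\label{eq:trace}
\tr(g\mid\Lambda)=w(g)\qquad\text{for }1\neq g\in W.
\end{equation}

\begin{lemma}\label{lem:key}
The function $w\colon W\to\{\pm1\}$ is a homomorphism. For each prime $p$
dividing $|W|$, the module $\Lambda\otimes\bZ_p$ is the direct sum of a
projective module and the rank one module $(\bZ_p)_w$.
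\end{lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $W$, and put $N=N_W(S)$. The complex $\ov A$
is stably isomorphic to $\ov\Lambda[n]$. By (D4) and Lemma~\ref{lem:brauer}(b),
the restriction of $\ov\Lambda$ to $S$ is the sum of $k$ and a free module. So
$\ov\Lambda$ has exactly one non-projective indecomposable summand. This summand
has vertex $S$ and trivial source, and its Green correspondent is a character
$\chi\colon N\to k^\times$. In particular, the restriction of $\ov\Lambda$ to
$N$ is stably isomorphic to $k_\chi$.

Suppose that $\chi$ extends to a character of $W$. By the Green correspondence,
the non-projective summand of $\ov\Lambda$ is then this character. Its
complement lifts to a projective $\bZ_pW$-module $P$, with a map
$P\to\Lambda\otimes\bZ_p$ which is injective modulo $p$. Dualizing shows that
this map splits. Thus $\Lambda\otimes\bZ_p\cong P\oplus(\bZ_p)_\psi$, for a
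character $\psi\colon W\to\bZ_p^\times$ lifting the given extension.

For $p=2$ the character $\chi$ is trivial, so this applies, and $\psi$ has
values $\pm1$. The character of $P$ vanishes on elements of even order, so
$\psi=w$ on these by \eqref{eq:trace}. On elements of odd order we have $w=1$ by
(D4). Hence $w=\psi$ is a homomorphism. If $|W|$ is odd, then $w$ is trivial.

Let $p$ be odd. We claim that $\chi$ is the restriction of $w$. It is enough to
check this on an element $g\in N$ of order prime to $p$, which we lift to such
an element of $N_G(H)$. Let $K/H$ be a minimal non-trivial $g$-invariant
subgroup of the centre of $S$. It is elementary abelian and irreducible. Apply
Lemma~\ref{lem:euler} with $\alpha=\chi$ and $\beta=w_K$, using
Lemma~\ref{lem:lef} at $K\in\cU$. Comparison with (D5) gives
$\chi(g)/w_K(g)=w(g)w_K(g)$, which proves the claim. Finally $\psi=w$, because
$1+p\bZ_p$ is torsion free.
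\end{proof}

Let $u_p\colon\Lambda\otimes\bZ_p\to(\bZ_p)_w$ be the projection given by
Lemma~\ref{lem:key}. Since $\Hom_{\bZ W}(\Lambda,\bZ_w)$ commutes with
completion, there is a single map $\Lambda\to\bZ_w$ congruent to $u_p$ modulo
$p$ for all $p$ dividing $|W|$. By \eqref{eq:trunc} it defines a map
$u\colon A\to\bZ_w[n]$. Each reduction of $u$ at these primes is a stable
isomorphism, so the cone of $u$ is perfect. The cone has amplitude in $[0,n]$
because $A$ lies in degrees $[-1,n-1]$. Lemma~\ref{lem:attach} now completes the
proof of Theorem~\ref{thm:extend}.\qed

\section{Geometric realization}\label{sec:geom}

We have proved that (a), (b) and (c) in Theorem~A are equivalent. The cellular
complex of a homotopy representation satisfies (i)--(iii) by
Lemma~\ref{lem:top}. It is bounded and has finitely generated homology, so it is
equivalent to a finite projective complex \cite[Lemma~3.6]{HY2}. Thus (d)
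implies (b), and it remains to prove that (a) implies (d).

Assume (D1)--(D5), and write $f=\nn+1$, with $f(x)=f(\la x\ra)$ for a group
element $x$. The conditions pass to subquotients $L/H$, and are unaffected by
adding a constant. The functions $w_H$ are homomorphisms, by
Theorem~\ref{thm:extend} and Lemma~\ref{lem:lef}. For a $W$-space $Y$, let $Y^s$
be the set of points with non-trivial stabilizer. Groups of order two and four
with exponent two are counted as dihedral.

\subsection{Fixed sets of dimension at most two}

Here homology does not control the homotopy type, and we use linear models
instead.

\begin{lemma}\label{lem:O2}
Let $H\lhd L$ with $f(H)-f(L)\leq2$, and suppose that $f(K)<f(H)$ for all
$H<K\leq L$. Then there is a real representation $V$ of $L/H$ with
$\dim V^{K/H}=f(K)$ for all $H\leq K\leq L$. The group $L/H$ is cyclic or
dihedral, and it is cyclic if $w_H$ is trivial on it.
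\end{lemma}

\begin{proof}
We may assume that $H=1$, $L\neq1$ and $f(L)=0$. Let $L^+=\ker w_1$. If
$f(1)=1$, then $L^+=1$ by parity, and $V$ is the sign representation of $\bZ/2$.
If $f(1)=2$, then $f$ vanishes on the non-trivial subgroups of $L^+$. A tight
complex for $L$ then gives an exact sequence $0\to\bZ\to P_1\to P_0\to\bZ\to0$
with $P_i$ projective over $\bZ L^+$. Thus $H^2(L^+;\bZ)\cong\bZ/|L^+|$, so
$L^+$ is cyclic. An element $x\notin L^+$ has $f(x)=1$. Hence $f(x^2)>0$, and
$x^2=1$. We take for $V$ a plane on which $L^+$ acts faithfully by rotations and
the other elements by reflections.
\end{proof}

\begin{lemma}\label{lem:O3}
Let $W$ be a finite group with a function $f\geq0$ satisfying
\textup{(D1)--(D5)}, such that $f(1)=3$ and $f(K)\leq2$ for $K\neq1$. Let
$Y=Y^s$ be a finite $W$-graph. Suppose that, for each $K\neq1$, the set $Y^K$
has dimension $f(K)-1$ and is $N_W(K)$-homotopy equivalent to a linear sphere of
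that dimension. Then $Y$ is $W$-homotopy equivalent to $S(V)^s$, for some
three-dimensional real representation $V$.
\end{lemma}

\begin{proof}
\emph{Step 1: the elements of $W$.} Put $w=w_1$ and $W^+=\ker w$. A non-trivial
element of $W^+$ has $f=1$, so it fixes exactly two points, called its
\emph{poles}. An element $x\notin W^+$ has $f(x)\in\{0,2\}$. If $f(x)=2$ then
$x^2=1$, and we call $x$ a \emph{reflection}. An involution with $f(x)=0$ is
called an \emph{inversion}. Let $C=\la c\ra\leq W^+$ have prime order $p$, and
let $x\notin W^+$ be a $2$-element normalizing $C$. We use two facts.
\begin{enumerate}
\item[(1)] If $p$ is odd, then $x$ inverts $C$ if it fixes the poles of $c$, and
centralizes $C$ otherwise. This is (D5).
\item[(2)] If $p=2$ and $x^2=1$, then $f(x)+f(xc)=2+2f(\la x,c\ra)$, by Borel's
formula. So $x$ and $xc$ are not both inversions, and they are both reflections
exactly when $x$ fixes the poles of $c$.
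\end{enumerate}
Two distinct inversions would generate a dihedral group. This contradicts (1) if
its order has an odd prime factor, and (2) otherwise. So there is at most one
inversion $\iota$, and if it exists then $W=W^+\times\la\iota\ra$.

\emph{Step 2: $W^+$ embeds in $SO(3)$, and so does $W$ if there is no
inversion.} The stabilizers of poles in $W^+$ are cyclic by Lemma~\ref{lem:O2}.
If $W^+\neq1$ and $m_i$ are their orders, one for each orbit, the classical
count of poles gives $\sum(1-1/m_i)=2-2/|W^+|$. The solutions $(m,m)$ and
$(2,2,m)$ give cyclic and dihedral groups. The solutions $(2,3,3)$, $(2,3,4)$,
$(2,3,5)$ give a group of order $12$ with four Sylow $3$-subgroups, a group of
order $24$ with four Sylow $3$-subgroups and no element of order six, and a
group of order $60$ with six Sylow $5$-subgroups. These are $A_4$, $S_4$ and
$A_5$.

Now let $W\neq W^+\neq1$, with no inversion. Suppose first that $W^+$ is $A_4$,
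$S_4$ or $A_5$. If $W=W^+\times\la r\ra$, then $r$ is a reflection, and
Lemma~\ref{lem:O2} for $\la r\ra\lhd W$ gives a contradiction. So $W$ embeds in
the automorphism group of $W^+$, and is $S_4$ or $S_5$. The elements of order
four normalizing a $5$-cycle exclude $S_5$, by (1).

In the remaining cases $W^+$ contains a non-trivial cyclic normal subgroup of
$W$. Its two poles are permuted by $W$ through a character $\sigma$. Put
$B=\ker(\sigma w)$. An element outside $B$ is either a reflection, or an element
of $W^+$ whose square fixes four points. In both cases it is an involution, so
it suffices to show that $B$ is cyclic. The subgroup $B\cap W^+$ is cyclic, and
the other elements of $B$ interchange the two poles. By (1), a Sylow
$2$-subgroup of $B$ centralizes the odd part of $B\cap W^+$. It contains no
four-group by (2), and no $Q_8$ by (D4), since its involutions in $W^+$ have
$f=1$. Hence $B$ is cyclic.

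\emph{Step 3: the representation.} Choose $\rho\colon W\to SO(3)$ with kernel
$\la\iota\ra$ if there is an inversion, and injective otherwise. Put
$V=\rho\otimes w$. Then $V$ is faithful, has determinant $w$, and has the same
reflections as $f$. Let $K^+=K\cap W^+\neq1$, so that $f(K)\leq1$. Then $f(K)=1$
if and only if $K^+$ is cyclic and $K\smallsetminus K^+$ consists of
reflections. Indeed, these conditions are necessary by Lemma~\ref{lem:O2}, and
by (1) and (2) they imply that $K$ fixes the poles of $K^+$. The same
description holds for $V$. Hence $\dim V^K=f(K)$ for all $K$.

\emph{Step 4: the map.} The sets of poles of $S(V)$ and $Y$ are isomorphic
$W$-sets, since they have equally many $K$-fixed points whenever $K^+\neq1$. The
rest of $S(V)^s$ lies on the circles $S(V^r)$, for reflections $r$, and its
points have stabilizer $\la r\ra$. Put $U_r=C_W(r)/\la r\ra$. We need a
$W$-bijection of the poles and, for one $r$ in each conjugacy class, a
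$U_r$-map $S(V^r)\to Y^r$ of degree $\pm1$ which extends it. These assemble to a
map $S(V)^s\to Y$ which is a homotopy equivalence on all fixed sets of
non-trivial subgroups, and hence a $W$-homotopy equivalence.

Any bijection of the poles extends, because $U_r$ acts freely on the rest of the
circle. The degree is prime to $|U_r|$ by Smith theory. The orientation
characters agree by Lemma~\ref{lem:lef}, so changing the map on an orbit of arcs
changes the degree by any desired multiple of $|U_r|$. This settles all $r$ with
$|U_r|\in\{1,2,3,4,6\}$.

For any other $r$, the group $W^+$ contains a rotation of order at least four
about the normal to the plane $V^r$. Inspection of the finite subgroups of
$O(3)$ leaves two possibilities: $r$ is central, or $W$ is the full symmetry
group of the octahedron and $r$ is a coordinate reflection. In both cases there
is only one class of such $r$. By hypothesis, $Y^r\simeq S(V')$ for a faithful
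plane representation $V'$ of $U_r$. In the octahedral case $U_r=D_8$, so
$V'\cong V^r$. In the central case we replace the summand $V^r$ of $V$ by $V'$,
which does not change the dimension function. Choose a $U_r$-homotopy
equivalence $\theta\colon S(V^r)\to Y^r$.

It remains to extend the restriction of $\theta$ to the poles on $S(V^r)$ to a
$W$-bijection of all poles. In the central case, this restriction is a
$W$-bijection onto the poles in $Y^r$, and it extends by cancellation of
$W$-sets. In the octahedral case, the poles on the circle form two $U_r$-orbits,
the vertices and the edge midpoints, which lie in different $W$-orbits. For each
such pole $y$, the groups $W_y$ and $C_W(r)\cap W_y$ fix the same two points of
$Y$, and both points have stabilizer $W_y$. So $y\mapsto\theta(y)$ extends to a
bijection of $W$-orbits. We choose any $W$-bijection on the remaining orbit.
\end{proof}

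\begin{proposition}\label{prop:low}
Let $\cU_0=\{H:\nn(H)\leq2\}$. There is a finite $G$-CW-complex $X_0$, with
isotropy in $\cU_0$, such that for each $H\in\cU_0$ the set $X_0^H$ has
dimension $\nn(H)$ and is $W_H$-homotopy equivalent to a linear sphere of that
dimension.
\end{proposition}

\begin{proof}
We use downward induction. Suppose that $X$ has been built for a set
$\cU\subset\cU_0$ as before, and let $H\in\cU_0$ be maximal outside $\cU$, with
$n=\nn(H)\geq0$. We must add free $W$-cells to $Y=X^H=\bigcup_{K>H}X^K$, which
amounts to adding cells of type $G/H$ to $X$. It is enough to find
\begin{itemize}
\item a $W$-subcomplex $Y_1\subseteq Y$ whose complement consists of free cells
of dimension less than $n$, and
\item an $n$-dimensional complex $Z$, obtained from $Y_1$ by adding finitely
many free cells, which is $W$-homotopy equivalent to a linear $n$-sphere.
\end{itemize}
For then $Y_1\to Z$ extends to a cellular $W$-map $Y\to Z$, and its mapping
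cylinder relative to $Y_1$ is the required enlargement of $Y$.

If $\wh H=H$, take $Y_1=Y^s$. There is a representation $V$ of dimension $n+1$
and a cellular $W$-homotopy equivalence $S(V)^s\to Y^s$. For $n=2$ this is
Lemma~\ref{lem:O3}. For $n\leq1$ we take $V$ from Lemma~\ref{lem:O2}; then
$S(V)^s$ and $Y^s$ are finite $W$-sets without free orbits, having equally many
fixed points for each non-trivial subgroup. Put $Z=Y^s\cup_{S(V)^s}S(V)$.

If $M=\wh H>H$, let $\cK=\{K:H<K\leq N_G(M)\}$. We claim that $\nn(KM)=\nn(K)$
for $K\in\cK$. This is clear if $\nn(K)=-1$. Otherwise Lemma~\ref{lem:O2} shows
that $K/(K\cap M)$ is solvable, and Lemma~\ref{lem:solv} applies. By
Lemma~\ref{lem:top}, the inclusion $X^{KM}\to X^K$ is a homology equivalence of
homotopy spheres, so it is a homotopy equivalence. Taking the union over $\cK$,
the gluing lemma shows that $X^M\to Y_1=\bigcup_{K\in\cK}X^K$ is a homotopy
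equivalence. It is a $W$-homotopy equivalence, since on the other fixed sets it
is one of the maps $X^{KM}\to X^K$. Take $Z=Y_1$.
\end{proof}

\subsection{Fixed sets of higher dimension}

The cellular complex of $X_0$ is a $\cU_0$-model. By Theorem~\ref{thm:extend} it
extends to a tight homology $\nn$-sphere $\CC$. In general, write $\CC^{\cU}$
for the subcomplex of summands with types in $\cU$, which is a $\cU$-model. The
next result completes the proof of Theorem~A. Its proof follows the
cell-attaching method of \cite{Sw2,tDP} and \cite[\S8]{HPY}.

\begin{proposition}\label{prop:high}
Let $\CC$ be a tight finite projective homology $\nn$-sphere such that
$\CC^{\cU_0}$ is the cellular complex of a space $X_0$ as in
Proposition~\ref{prop:low}. Then $\CC$ is equivalent to the cellular complex of
a homotopy representation $X$ with dimension function $\nn$. If the Euler class
of $\CC$ has zero component in each $\wt K_0(\bZ W_H)$, then $X$ can be chosen
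finite.
\end{proposition}

\begin{proof}
Consider an inductive step with $n\geq3$. Put $\DD=\CC^{\cU}$ and
$\DD'=\CC^{\cU'}$, so that $\DD'/\DD=E_HP$ with $P$ projective in degrees
$[0,n]$. Suppose that we have a complex $X$ and an equivalence
$\phi\colon\wt C_*(X^?)\to\wt\DD$. Add cells of type $G/H$ and dimension less
than $n$, to obtain $X_1$ with $X_1^H$ $(n-2)$-connected. Since $\wt\DD'(H)$ has
no homology below degree $n$, the map $\phi$ extends to
$\phi_1\colon\wt C_*(X_1^?)\to\wt\DD'$.

The cone of $\phi_1$ is equivalent to $E_HT$, where $T$ is the cone of
$C_*(X_1^H,X^H)\to P$. This is a projective $\bZ W$-complex in degrees $[0,n]$,
with no homology below degree $n$. Hence $Q=H_n(T)$ is projective. Attaching
$(n-1)$-cells trivially adds free summands to $Q$, so by the Eilenberg swindle
we may assume that $Q$ is free. The images of a basis under
$Q\to H_{n-1}(X_1^H)$ are spherical, by the Hurewicz theorem. Attach $n$-cells
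of type $G/H$ along them, and use cycles in the cone representing the basis to
extend $\phi_1$. This kills $Q$, so the extension is an equivalence. The new
$H$-fixed set is a simply connected homology $n$-sphere of dimension $n$.

If $X$ is finite, we can take $X_1$ finite. The class of $Q$ in
$\wt K_0(\bZ W)$ is then, up to sign, the Euler class of $P$. If this vanishes,
$Q$ is stably free, and only finitely many cells are needed.
\end{proof}

\subsection{The proof of Corollary B}

Conditions (D1)--(D3) and Borel's formula are unaffected by positive scaling, so
the second statement follows from Theorem~A. For the first, write $m=m'e$. The
function $m'f-1$ satisfies (D1)--(D5), since its differences are divisible by
$4|G|$. Let $\CC$ be a tight complex for it. We remove the finiteness
obstruction by joins, as in \cite{tDP} and \cite[Theorem~7.6]{HPY}.

The group $K_0(\bZ\G)=\bigoplus_{(H)}K_0(\bZ W_H)$ is a ring under the
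objectwise tensor product. The classes of rank zero at every subgroup form the
ideal $I=\bigoplus_{(H)}\wt K_0(\bZ W_H)$, and $eI=0$. By Swan's theorem
\cite{Sw1}, a finitely generated projective $\bZ W_H$-module embeds in a free
module with finite index prime to any given integer. So each element of $I$ is
the Euler class of a finite projective complex whose homology is finite, of
order prime to a given integer. The tensor product of two such complexes with
coprime orders is acyclic. Hence $I^2=0$.

The class $x=1-\sum(-1)^i[\CC_i]$ has rank one at every subgroup, so $x\in1+I$
and $x^e=1$. The $e$-fold join of $\CC$, whose augmented complex is
$\wt\CC^{\otimes e}[e-1]$, is a tight homology $(mf-1)$-sphere with class $x^e$.
Its non-zero values have dimension at least three, so
Proposition~\ref{prop:high} applies with $X_0=\emptyset$.\qed

\section{Rank one isotropy}\label{sec:rank}

We continue to write $f=\nn+1$. By Corollary~B, the Question asks for a
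non-negative rational function $f$, with $f(1)>0$, which satisfies (D1)--(D3)
and Borel's formula and vanishes except on groups of prime power order and rank
at most one.

\begin{proof}[Proof of Theorem C]
\emph{Necessity.} If $G$ contained $(\bZ/p)^3$, Borel's formula would give
$f=0$ on its subgroups of order $p$, and then $f(1)=0$. So $\rk G\leq2$.

Let $C$ have order $p$, with $f(C)>0$. If (A1) or (A3) failed, there would be a
group $L\rhd C$, with $L/C$ elementary abelian of rank two, such that $f(K)=0$
for all $C<K\leq L$. This contradicts Borel's formula. To prove (A2), let $p=2$
and let $s,t$ be as in the definition of $\Delta(C)$. By \cite{DH}, on the
$2$-group $\la C,s,t\ra$ we have $f(Q)=\dim V^Q$ for a real representation $V$.
Since $f$ vanishes on four-groups, $s$ and $t$ both act on $V^C$ as $-1$. Hence
$f(\la C,st\ra)=f(C)$, and we obtain
\begin{equation}\label{eq:delta}
\Delta(C)\leq\wh C.
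\end{equation}
As $f(\wh C)>0$, the group $\wh C$ is a $2$-group of rank one. So $C$ is
admissible.

For $E\cong\bZ/p\times\bZ/p$ we have $f(1)=\sum_Cf(C)$, summed over the
subgroups of order $p$ in $E$. If only one term is non-zero, then $C\leq\wh1$.
But $\wh1$ is a normal $p$-subgroup of rank one, so $C$ is normal in $G$.

\emph{Sufficiency.} We first assign conjugation-invariant weights $x_C\in[0,1]$
to the subgroups of prime order, such that
\begin{itemize}
\item $x_C>0$ only if $C$ is admissible, and $x_C=1$ only if $C$ is also normal
in $G$;
\item the weights in each subgroup $E\cong\bZ/p\times\bZ/p$ add up to $1$.
\end{itemize}
For primes at which $G$ has rank one, all weights are zero. Suppose that $G$ has
$p$-rank two. If there is a normal admissible subgroup of order $p$, it lies in
every $E$. We give it weight $1$, and the other subgroups of order $p$ weight
$0$. Otherwise every $E$ contains two admissible subgroups. Let $S$ be a Sylow
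$p$-subgroup, and let $Z$ consist of the central elements of $S$ of order
dividing $p$.

If $|Z|=p^2$, every $E$ is conjugate to $Z$. We give the admissible subgroups of
order $p$ the weight $1/a$, where $a\geq2$ is the number of them in $Z$, and the
others weight $0$. If $|Z|=p$, every $E\leq S$ contains $Z$. Moreover $E$ is
characteristic in the proper subgroup $C_S(E)$ of $S$, so $N_S(E)>C_S(E)$. Thus
$N_S(E)$ permutes the other $p$ subgroups of order $p$ in $E$ transitively. It
follows that all subgroups of order $p$ in $S$, other than $Z$, are admissible.
If $Z$ is conjugate in $G$ to one of them, we take all weights equal to
$1/(p+1)$. If not, the conjugates of $Z$ get weight $0$, and the others get
$1/p$.

Now put $f(1)=1$. If $x_C>0$, $C\leq H\leq N_G(C)$, and $H\Delta(C)$ is a
$p$-group of rank one, put
$$f(H)=\frac{x_C}{|H\Delta(C):\Delta(C)|}.$$
Here $C$ is the unique subgroup of prime order in $H$. Put $f(H)=0$ in all other
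cases. Condition (D1) is clear. For $H\neq1$ with $f(H)>0$ we have
$\wh H=H\Delta(C)$. Condition (D3) holds at $H$, because $f(L)=f(L\Delta(C))$
for $C\leq L\leq N_G(C)$. If no weight equals $1$, then $\wh1=1$. If $x_C=1$,
then $C$ is the only subgroup of positive weight, by (A1). In this case
$\wh1=\Delta(C)$, and (D3) holds at $1$ since $f$ vanishes on the other
subgroups of prime order. Where $f(H)=0$, conditions (D2) and (D3) are trivial.

It remains to check Borel's formula for $H\lhd L$ with $f(H)>0$. For $H=1$ it
holds by the choice of weights. Otherwise $C\leq H$ and $L\leq N_G(C)$. By (A1),
$L$ lies in a Sylow $p$-subgroup $T$ of $N_G(C)$. The group $T$ has rank two and
contains $\Delta=\Delta(C)$. We claim that there is a subgroup $B\lhd T$,
containing $\Delta$ with index $p$, such that a subgroup $\Delta\leq K\leq T$
has rank two exactly when it contains $B$.

For $p=2$, take $B=\Delta\la s\ra$, where $s\in T\smallsetminus C$ is an
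involution. This does not depend on $s$, by the definition of $\Delta$. For $p$
odd, take a normal subgroup $B\cong\bZ/p\times\bZ/p$ of $T$. It contains the
central subgroup $C$. An element of order $p$ outside $B$ would generate with
$B$ a non-abelian group of order $p^3$ and exponent $p$ with centre $C$,
contrary to (A3). This proves the claim.

Let $\lambda$ be a non-trivial complex character of $B/\Delta$, and put
$U=\Ind_B^T\lambda$. Let $C\leq K\leq T$. If $B\leq K\Delta$, then $U^K=0$.
Otherwise $U$ is free over $K\Delta/\Delta$, so
$\dim U^K=|T:B|/|K\Delta:\Delta|$. Thus $f(K)$ is proportional to $\dim U^K$ on
these subgroups, and Borel's formula follows. We finish by clearing denominators
and applying Corollary~B.
\end{proof}

Finally we drop the requirement of prime power order. In the next statement $q$
is an odd prime.

\begin{corollary}\label{cor:simple}
A simple group of rank two has a non-empty finite homotopy representation with
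isotropy of rank at most one if and only if it is $PSL_2(q)$ with $q\geq5$,
$PSL_2(q^2)$, $PSU_3(3)$, $PSU_3(4)$ or $M_{11}$.
\end{corollary}

\begin{proof}
For the listed groups other than $M_{11}$, existence is
\cite[Theorem~C]{HY2}. The other simple groups of rank two are $PSL_3(q)$,
$PSU_3(q)$ with $q\geq5$, $A_7$ and $M_{11}$ \cite[p.~423]{AS}. The group
$PSL_3(q)$ contains $(\bZ/q)^2\rtimes SL_2(q)$, which is excluded by \"Unl\"u's
theorem (see \cite[Proposition~5.14]{HY1}).

The groups $PSU_3(q)$ and $A_7$ have one class of involutions $z$, so
$f(z)=f(1)/3>0$. The proof of \eqref{eq:delta} applies to $C=\la z\ra$. In
$PSU_3(q)$, the normal subgroup $\Delta(C)$ of $C_G(z)$ contains an element of
order four in $SU_2(q)\cong SL_2(q)$, and hence all of $SU_2(q)$. So $f$ is
positive on the centre of a Sylow $q$-subgroup, which is non-abelian of order
$q^3$ and exponent $q$. This contradicts Borel's formula.

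In $A_7$ take $z=(12)(34)$. The involution $(13)(24)$ generates a $2$-group with
each of $(12)(56)$ and $(12)(67)$, so $\Delta(C)$ contains $c=(567)$. Hence
$f(\la z,c\ra)=f(1)/3$. Borel's formula for the product of $\la c\ra$ with the
four-group in $A_4$ gives $f(c)=f(1)$. Thus $\wh1$ is a non-trivial normal
subgroup of rank one, which is impossible.

The group $M_{11}$ has one class of involutions $z$, with centralizer $GL_2(3)$,
and one class of elements of order three, with centralizer of order $18$
\cite{At}. Put $Q_z=O_2(C_G(z))\cong Q_8$. Define $f(1)=24$, and let $f$ be $8$
on the non-trivial subgroups of the groups $Q_z$, $6$ on subgroups of order
three, $3$ on subgroups isomorphic to $S_3$, and $0$ elsewhere. Then (D1)--(D3)
hold, with $\wh H=Q_z$ for $1\neq H\leq Q_z$, and $\wh H=H$ for the other
subgroups with $f(H)>0$.

We check Borel's formula for $H\lhd L$. For $H=1$ it reads $24=3\cdot8$ or
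$24=4\cdot6$. For $1\neq H\leq Q_z$, the group $L$ is a $2$-group, and on its
subgroups containing $z$ the function $f/8$ is the dimension function of the
real character with kernel $L\cap Q_z$. For $|H|=3$, the intermediate groups are
$\bZ/6$, $S_3$, $S_3$, and the formula reads $6=0+3+3$. For $H\cong S_3$ there
is nothing to check, since $|W_H|$ divides six. Corollary~B completes the proof.
\end{proof}

\end{document}
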